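\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\tb}{\mathtt{tb}}
\newcommand{\rot}{\mathtt{rot}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xist}{\xi_{\mathrm{st}}}
\newcommand{\alst}{\alpha_{\mathrm{st}}}

\begin{document}

\title{Exceptional left-handed trefoils via a circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Geiges and Onaran on strongly
exceptional Legendrian left-handed trefoils. Such a trefoil with
Thurston--Bennequin invariant $-6$ is an orbit of a circle action preserving
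the contact structure, and it is determined by the position of one circle on
a sphere with two cone points. The theorem is deduced from this special case.
The proof needs no surgery diagrams, no Floer homology, and no classification
of tight contact structures on small Seifert manifolds.
\end{abstract}

\maketitle

\section{Introduction}
How many Legendrian realisations does a given knot type have? For the tight
contact structure $\xist$ on $S^3$, the answer is known for the
unknot~\cite{elfr09} and for torus knots~\cite{etho01}, among others. In an
overtwisted contact structure the question splits in two. A knot in $S^3$
with overtwisted complement is determined by its knot type, its
Thurston--Bennequin invariant $\tb$ and its rotation number $\rot$, see
\cite[Theorem~1.4]{etny13}. This note is about the remaining knots.

\begin{defn}
A contact $3$-manifold is \emph{torsion-free} if it is tight and contains no
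copy of the part $\{0\leq z\leq\pi\}$ of the \emph{rotational model}
\[ \bigl(T^2\times\R,\ \ker(\cos z\,dx-\sin z\,dy)\bigr).\]
A Legendrian knot in an overtwisted contact manifold is \emph{exceptional} if
its complement is tight, and \emph{strongly exceptional} if its complement is
torsion-free.
\end{defn}

Knots are oriented and contact structures are cooriented. We count knots up
to \emph{equivalence}, that is, up to contactomorphisms respecting these data.
We write $-L$ for $L$ with its orientation reversed, and $S_{\pm}L$ for its
stabilisations. The $d_3$-invariant is normalised by $d_3(\xist)=-1/2$, and
$\xi_d$ is the overtwisted contact structure on $S^3$ with $d_3=d$, which is
unique by~\cite{elia89}. From now on, `trefoil' means `Legendrian left-handed
trefoil in some contact structure on~$S^3$'.

\begin{thm}[Geiges--Onaran~\cite{geon20}]
\label{thm:main}
Let $N(n)$ be the number of strongly exceptional trefoils with $\tb=n$.
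\begin{itemize}
\item[(a)] If $n=-5$ or $n<-6$, then $N(n)=2$, and both knots lie in
$(S^3,\xi_{3/2})$.
\item[(b)] $N(1)\geq 1$.
\item[(c)] $N(n)\geq 2$ for all remaining integers $n$.
\end{itemize}
\end{thm}

Our proof also gives (a) for $n=-6$. All the examples lie in $\xi_{3/2}$ and
have $\rot=\pm(n-1)$.

\begin{rem}
Giroux torsion is measured here in multiples of~$\pi$, as in the
work~\cite{dlz13} on which the count in \cite{geon20} rests. With multiples
of $2\pi$, the knots of half-integral torsion in \cite{emm22} would contradict
part~(a). In \cite{dlz13} the boundary of the torsion domain is perturbed to
be convex, which gives a slightly different notion, cf.~\cite{cama26}. The
proof below covers both versions. In the language of
Section~\ref{subsection:tori}, the upper bounds use only the absence of
layers of angle greater than~$\pi$, and our examples contain no layer of
angle $\pi$ or more.
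\end{rem}

The upper bounds in \cite{geon20} come from the classification of tight
contact structures on certain Seifert manifolds~\cite{dlz13,gls07} and of
Legendrian torus knots in $\xist$~\cite{etho01}. The examples there are given
by surgery diagrams, and are shown to be strongly exceptional by Heegaard
Floer invariants~\cite{loss09,stve09} and symplectic fillings~\cite{gay06}.
Matkovi\v{c}~\cite{matk22} extended this approach to negative torus knots.
Etnyre, Min and Mukherjee~\cite{emm22} then classified all exceptional torus
knots, by an extensive analysis of pairs of decorated paths in the Farey graph
and of state transitions. Both papers prove much more than
Theorem~\ref{thm:main}.

Our strategy is to derive everything from the value $\tb=-6$. At that value
the contact structure is invariant under a circle action having the knot as an
orbit, and the count comes down to a choice of two signs. All examples come
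from one invariant contact structure. Rotation numbers then dispose of the
unwanted cases for $\tb<-6$ and $\tb=-5$, and the examples with $\tb>-5$ are a
by-product of the upper bound for $\tb=-5$.

The tools are convex tori and the description of invariant contact structures
by Lutz~\cite{lutz77}, Giroux~\cite{giro01} and Honda~\cite{hond00b}. Massot
\cite[Section~1]{mass12} carried that description over to Seifert manifolds
and used coverings to bound the torsion, an idea he attributes to Giroux.
Lemma~\ref{lem:destab} adapts an argument of Etnyre and Honda~\cite{etho01}.
The annulus decomposition in Lemma~\ref{lem:infty} goes back
to~\cite{etho01b}, and thickening to the meridional slope is also a step
in~\cite{emm22}. Our examples are Legendrian approximations of the binding of
an open book, as in \cite{etny13,etvv10}. Etnyre and Vela-Vick~\cite{etvv10}
exclude $2\pi$-torsion from the complement of any binding; we have to exclude
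$\pi$-torsion, and do so directly.

Section~\ref{section:background} states the results we quote.
Section~\ref{section:tight} contains the reduction to invariant contact
structures, and Section~\ref{section:existence} the examples. The theorem is
proved in Section~\ref{section:lht}. Three short calculations are deferred to
Section~\ref{section:computations}.

\section{The circle action and convex tori}
\label{section:background}
\subsection{The Seifert fibration}
\label{subsection:Seifert}
Let $S^1=\R/2\pi\Z$ act on $S^3\subset\C^2$ by
\[ t\cdot(z,w)=(\rme^{2\rmi t}z,\rme^{-3\rmi t}w).\]
The generating vector field $Z$ orients the orbits. The regular orbits, or
\emph{fibres}, are left-handed trefoils, and any two have linking number~$-6$.
The singular orbits $F_1=\{w=0\}$ and $F_2=\{z=0\}$ have linking numbers $-3$
and $-2$ with a fibre. The orbit space is a sphere with cone points $p_1,p_2$
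of orders $2$ and~$3$.

On a torus around a knot with meridian $\mu$ and Seifert longitude~$\lambda$,
the class $a\mu+b\lambda$ has \emph{slope} $a/b$. The fibre class $f$ has
slope $-6$ around a fibre, $-3/2$ around~$F_1$, and $-2/3$ around~$F_2$. On a
Heegaard torus separating $F_1$ from~$F_2$, slope $s$ for $F_1$ is slope $1/s$
for~$F_2$.

Put $r\rme^{\rmi\theta}=\bar z^3+w^2$ and $\phi=-\arg(zw)$. Then $K=\{r=0\}$
is a fibre. On a thin tube $\nu K=\{r\leq\varepsilon\}$ we have coordinates
$(\phi,r,\theta)$, with $Z=\partial_\phi-6\partial_\theta$. Let $X$ be the
closure of $S^3\setminus\nu K$. Since $d\theta(Z)=-6$, the map $\theta$ is an
open book with binding~$K$. Its page $\Sigma\subset X$ is a torus with one
hole, preserved by $\Z_6\subset S^1$, and
\begin{equation}
\label{eqn:cover}
\Sigma\times S^1\longrightarrow X,\qquad (x,t)\longmapsto t\cdot x,
\end{equation}
is an equivariant six-fold covering.

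The \emph{exterior} of a trefoil $L$ is the complement of an open standard
neighbourhood. We identify it with $X$ by an isotopy taking $L$ to~$K$. Its
boundary is convex, with two dividing curves of slope $\tb(L)$. It is tight,
or torsion-free, exactly when $S^3\setminus L$ is. Any contact structure on
$X$ with such a boundary of integral slope is the exterior of a trefoil, and
isotopic exteriors give equivalent trefoils. An \emph{untwisted fibre} in the
exterior is a Legendrian knot that is isotopic there to a fibre, and whose
contact framing is that given by the neighbouring fibres.

For an exceptional trefoil $L$ we have \'Swi\k{a}tkowski's inequality, see
\cite[Proposition~1.1]{etny13}:
\begin{equation}
\label{eqn:bound}
|\rot(L)|\leq|\tb(L)|-\chi(\Sigma)=|\tb(L)|+1.
\end{equation}

\subsection{Convex tori}
\label{subsection:tori}
Unless we say otherwise, a convex torus has two dividing curves, and its slope
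is theirs. A \emph{layer} is a tight thickened torus bounded by two such tori.
The following standard facts can be found in \cite{giro00,hond00a} and
\cite[Section~2]{etho01}.

\begin{itemize}
\item[(T1)] Across a layer, the slopes of parallel convex tori turn
monotonically round $\R P^1=\R/\pi\Z$, and each rational slope on the way
occurs. Slopes increase as one moves away from the knot. The total
\emph{angle} is well defined and additive. A layer of angle at least $\pi$ is
a piece of the rotational model with perturbed boundary. Hence a tight
manifold is torsion-free if and only if it has no layer of angle greater
than~$\pi$. A tight solid torus with convex boundary, with any number of
dividing curves, has boundary slope $s\neq\infty$ and contains convex tori of
all rational slopes~$\leq s$.

\item[(T2)] A layer of angle less than $\pi$ whose boundary slopes are Farey
neighbours is a \emph{basic slice}. For given boundary data there are two of
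these, distinguished by a sign. Their relative Euler classes are dual to
$\pm(v_1-v_0)$, where $v_0,v_1$ are dividing curves on the two boundary tori,
oriented so that $v_0$ turns into $v_1$ across the slice. Basic slices cut out
of a basic slice inherit its sign.

\item[(T3)] There is only one tight solid torus with integral boundary
slope~$n$. It is the standard neighbourhood of a Legendrian knot with $\tb=n$,
unique up to Legendrian isotopy. Adding a basic slice with slopes $n$ and
$n+1$ destabilises this knot, with the sign of the slice.

\item[(T4)] In a tight manifold, let $c$ be a ruling curve on a convex torus
$T$ that meets each dividing curve $k\geq 1$ times. Suppose an annulus on one
side of $T$ joins $c$ to a Legendrian curve whose twisting relative to the
annulus lies in $(-k,0]$. Then the annulus provides a bypass, which thickens
$T$ on that side by a basic slice. The new slope is the last Farey neighbour
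of the old one met on turning towards the slope of~$c$. If the twisting
is~$0$, finitely many such steps lead to the slope of~$c$.
\end{itemize}

\subsection{Invariant contact structures}
An $S^1$-invariant contact structure has an invariant contact form~$\alpha$.
The function $u=\alpha(Z)$ descends to the orbit space, and
\begin{equation}
\label{eqn:affine}
i_Z(\alpha\wedge d\alpha)=u\,d\alpha+\alpha\wedge du.
\end{equation}
So $u$ vanishes transversely, along a multicurve $\Gamma$ called the
\emph{dividing set}. The orbits over $\Gamma$ are precisely the Legendrian
ones. The cone points do not lie on~$\Gamma$, since no non-zero covector in a
plane is fixed by a non-trivial rotation. The torus over a circle that crosses
$\Gamma$ transversely in two points is convex, with two fibres as dividing
curves.

For example, $\alst=|z|^2\,d\arg z+|w|^2\,d\arg w$ is an invariant form
for~$\xist$. It has $u=2|z|^2-3|w|^2$, so $\Gamma$ is a circle separating
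$p_1$ from~$p_2$.

The next lemma is a special case of Lutz's theorem~\cite{lutz77}.

\begin{lem}
\label{lem:Lutz}
An invariant contact structure on $S^3$ whose dividing set is a single circle
is determined, up to equivariant isotopy, by the signs of $u(p_1)$ and
$u(p_2)$.
\end{lem}

\begin{proof}
The signs determine the circle, together with its positive side, up to isotopy
in $S^2\setminus\{p_1,p_2\}$. Such an isotopy lifts equivariantly to~$S^3$.
After rescaling, we may therefore assume that two given forms have the same
function~$u$. By~(\ref{eqn:affine}), their convex combinations are then
contact forms. Now apply Gray stability, whose vector field is invariant.
\end{proof}

We also quote the classification on trivial circle bundles from
\cite[Section~4]{giro01} and~\cite{hond00b}; see
\cite[Th\'eor\`eme~4.18]{cgh09} for this formulation.

\begin{thm}[Giroux, Honda]
\label{thm:GH}
Let $S$ be a compact, connected, oriented surface with non-empty boundary. Fix
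an invariant germ of a contact structure along $\partial S\times S^1$ for
which each boundary torus is convex and divided by fibres. Consider its
extensions to $S\times S^1$, up to isotopy relative to the boundary.
\begin{itemize}
\item[(i)] Every tight extension is isotopic to an invariant one.
\item[(ii)] An invariant extension is tight if and only if its dividing set
has no contractible closed component.
\item[(iii)] Two tight invariant extensions are isotopic if and only if their
dividing sets are.
\end{itemize}
\end{thm}

For an invariant layer divided by fibres along its boundary, there are two
kinds of dividing set. Two arcs crossing the annulus $S$ give angle~$0$. One
arc parallel to each boundary circle, with $k-1$ closed curves in between,
gives angle~$k\pi$, as one sees in the rotational model.

\section{Trefoils with tight complement}
\label{section:tight}
\subsection{Destabilisation}
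\begin{lem}
\label{lem:destab}
A trefoil $L$ with tight complement and $\tb(L)<-6$ is an iterated
stabilisation of a trefoil with $\tb=-6$ whose exterior lies in that of~$L$.
\end{lem}

\begin{proof}
Take $L$ to be a fibre on a Heegaard torus~$T$. Its twisting relative to $T$
is $\tb(L)+6<0$, so we can make $T$ convex while keeping $L$ on it, perhaps
with more than two dividing curves. Parallel copies of $T$ on either side
bound solid tori around $F_1$ and~$F_2$. These miss~$L$, so they are tight.
Let $s$ and $1/s$ be their boundary slopes. Either $s\geq-3/2$, or
$1/s>-2/3$. By (T1), one of the two solid tori contains a convex torus with
the slope of the fibre. A Legendrian divide on it is an untwisted fibre.

By (T4), the standard neighbourhood of $L$ now thickens through the slopes
$\tb(L)+1,\ldots,-6$. Each step is a destabilisation by~(T3).
\end{proof}

\subsection{Trefoils as orbits}
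\begin{lem}
\label{lem:invariant}
A tight contact structure on $X$ with invariant convex boundary of slope $-6$
is isotopic, relative to the boundary, to an invariant one.
\end{lem}

\begin{proof}
The boundary contains an untwisted fibre. Realise $F_1,F_2$ as Legendrian
knots with very negative~$\tb$. By (T4), their standard neighbourhoods thicken
to disjoint solid tori $V_1,V_2$, through the slopes
\[ \ldots,-3,-2,-\tfrac32\qquad\text{and}\qquad\ldots,-2,-1,-\tfrac23.\]
Thus each $V_i$ is a standard neighbourhood together with one basic slice. By
(T2) and (T3) there are at most two such contact structures on~$V_i$, and
reversing the coorientation exchanges them.

One of them is found in $(S^3,\xist)$, over a disc that contains $p_i$ and no
other cone point, and whose boundary crosses the dividing circle twice. So
after an isotopy the contact structure is invariant on $V_1$ and~$V_2$. The
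rest of $X$ is the product of a pair of pants with~$S^1$, and
Theorem~\ref{thm:GH}(i) applies to it.
\end{proof}

\begin{prop}
\label{prop:four}
There are at most four trefoils with $\tb=-6$ and torsion-free complement. Two
of them lie in the tight $3$-sphere and have $\rot=\pm1$.
\end{prop}

\begin{proof}
Let $L$ be such a trefoil. Its standard neighbourhood is $D^2\times S^1$ with
the contact form $dx+y\,dt$. Since the contact framing of $L$ is the fibre
framing, we can identify translation in $t$ with our circle action. By
Lemma~\ref{lem:invariant} we may then assume that the contact structure is
invariant on all of~$S^3$, and that $L$ is an orbit. It lies over a point
$\ell$ on a component $c_0$ of the dividing set~$\Gamma$.

Suppose that $\Gamma\neq c_0$. Then some region $R$ of $S^2\setminus\Gamma$ is
adjacent both to $c_0$ and to another component~$c_1$. The torus over $c_1$ is
foliated by Legendrian fibres, so a neighbourhood of it is a piece of the
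rotational model. This gives a thin layer in whose interior the slope passes
through that of the fibre. Over a point of $c_0\setminus\{\ell\}$ lies an
untwisted fibre, which is joined to the layer by an annulus over an arc
in~$R$. By (T4) we can enlarge the layer on that side, in the complement
of~$L$, until the slope of the fibre is reached a second time. The angle then
exceeds~$\pi$, a contradiction.

So $\Gamma=c_0$. Moving $\ell$ along $c_0$ is a Legendrian isotopy of~$L$. By
Lemma~\ref{lem:Lutz}, the knot $L$ is thus determined by the signs of $u(p_1)$
and $u(p_2)$. The two pairs of opposite signs are realised by $\pm\alst$. For
the rotation numbers see Section~\ref{subsection:compute-rot}.
\end{proof}

\section{Existence of exceptional trefoils}
\label{section:existence}
\subsection{An invariant open book}
We carry out the construction of Thurston and Winkelnkemper~\cite{thwi75}
equivariantly. Choose a Liouville form on $\Sigma$ that equals $g(r)\,d\phi$
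near the boundary, with $g$ positive and decreasing, and average it
over~$\Z_6$. It extends uniquely to an invariant $1$-form $\beta$ on $X$ with
$\beta(Z)=0$. Then $\alpha=d\theta+\beta$ is a positive contact form on~$X$,
since $\alpha\wedge d\alpha=d\theta\wedge d\beta$. Near $\partial X$ we have
\[ \alpha=h_1(r)\,d\phi+h_2(r)\,d\theta,\qquad h_1=g,\quad h_2=1+g/6.\]
By scaling $\beta$ we arrange that $h_1<h_2$ there. Extend this formula over
$\nu K$, with $h_1$ positive and decreasing, $h_2/h_1$ increasing, and
$h_2=r^2$ near~$K$. The torus of radius $r$ has a linear characteristic
foliation of slope $-h_1/h_2$, which increases from $-\infty$ to a value
greater than~$-1$.

The contact structure $\eta=\ker\alpha$ is invariant. We have $u=-6$ on $X$
and $u=h_1-6h_2$ on~$\nu K$, so the dividing set is one small circle around
the image of~$K$. Moreover, $\eta$ is supported by the open book~$\theta$,
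whose page is the plumbing of two negative Hopf bands. Each such band raises
$d_3$ by one, see~\cite{gigo06}. Hence $d_3(\eta)=3/2$. As $\xist$ is the only
tight contact structure on~$S^3$~\cite{elia92}, we have $\eta=\xi_{3/2}$.

For an integer $n\leq-5$, perturb the boundary of the tube of slope $n$ around
$K$ to be convex. The result is the standard neighbourhood of a Legendrian
approximation $L_n$ of the transverse knot~$K$, see \cite[Section~2]{etho01}.
Thus $K$ is the positive transverse push-off of~$L_n$, and successive
approximations differ by a negative stabilisation. The binding $K$ has
self-linking number $-\chi(\Sigma)=1$, and this equals $\tb(L_n)-\rot(L_n)$.
So
\begin{equation}
\label{eqn:Ln}
\tb(L_n)=n,\qquad\rot(L_n)=n-1,\qquad L_{n-1}=S_-L_n.
\end{equation}

\subsection{Absence of torsion}
\begin{prop}
\label{prop:strongly}
The manifold $(S^3\setminus K,\eta)$ is tight and contains no layer of angle
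at least~$\pi$. In particular, $L_n$ and $-L_n$ are strongly exceptional for
all $n\leq-5$.
\end{prop}

\begin{proof}
Blow up $K$ to a torus, whose characteristic foliation has slope~$\infty$.
Attach a piece of the rotational model to it, in which the slope continues to
turn backwards until it is $-6$ again. Let this piece end in the torus over a
curve that crosses the new circle of Legendrian fibres twice. We obtain an
invariant contact manifold $E\cong X$ containing $S^3\setminus K$, with convex
boundary of slope~$-6$. Its dividing set consists of one arc and one closed
curve, both parallel to the boundary.

In the covering~(\ref{eqn:cover}), this dividing set lifts to six arcs and
\emph{one} closed curve, parallel to~$\partial\Sigma$. By
Theorem~\ref{thm:GH}(ii) the covering space is tight, and hence so is~$E$.

Suppose that $Y\subset S^3\setminus K$ is a layer of angle at least~$\pi$. It
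contains Legendrian divides of every rational slope. If $Y$ were compressible
in~$E$, one of these would be an unknot with $\tb=0$, contradicting tightness.
As $X$ is atoroidal, $Y$ is parallel to~$\partial E$.

Moving through $Y$ away from~$\partial E$, we meet a convex torus of
slope~$\infty$, and after it one of integral slope less than~$-6$. By
Lemma~\ref{lem:destab}, there is a parallel convex torus $T$ of slope $-6$
still further inside. On the way from $\partial E$ to $T$ the slope passes
$\infty$ at the blow-up of~$K$, and again in~$Y$. So the layer between
$\partial E$ and $T$ has angle $k\pi$ with $k\geq2$.

By Giroux flexibility we may take $T$ to be invariant, with an invariant
characteristic foliation. Make the contact structure invariant on this layer
by Theorem~\ref{thm:GH}(i), and on the rest of $E$ by
Lemma~\ref{lem:invariant}. The layer contributes $k-1$ closed curves to the
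new dividing set. One more is formed by the two arcs that end on the image
of~$T$. So the lift to $\Sigma\times S^1$ now has at least \emph{two} closed
dividing curves. This contradicts Theorem~\ref{thm:GH}(iii).

Finally, the exterior of $\pm L_n$ lies in $S^3\setminus K$.
\end{proof}

\section{Classification of exceptional trefoils}
\label{section:lht}
\subsection{The case $\tb(L)\leq-6$}
\label{subsection:leq-6}
The strongly exceptional trefoils $\pm L_{-6}$ have rotation numbers~$\mp7$.
So they are inequivalent, and they complete the list of four in
Proposition~\ref{prop:four}. In particular, they are the only strongly
exceptional trefoils with $\tb=-6$.

Now let $L$ be strongly exceptional with $\tb(L)=n<-6$. By
Lemma~\ref{lem:destab} it is an iterated stabilisation of a strongly
exceptional trefoil with $\tb=-6$. After reversing the orientation if
necessary, we may take that trefoil to be~$L_{-6}=S_-L_{-5}$.

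Suppose one of the stabilisations is positive. Since stabilisations commute,
$L$ is then an iterated stabilisation of $S_+L_{-5}$. The exterior of
$S_+L_{-5}$ embeds in that of~$L$, so $S_+L_{-5}$ is strongly exceptional. But
it has $(\tb,\rot)=(-6,-5)$, which is not on our list. Hence all
stabilisations are negative, and $L=L_n$ by~(\ref{eqn:Ln}).

\subsection{The case $\tb(L)=-5$}
\label{subsection:-5}
In this section $L$ is a strongly exceptional trefoil with $\tb(L)=-5$.

\begin{lem}
\label{lem:nofibre}
The exterior of $L$ contains no untwisted fibre.
\end{lem}

\begin{proof}
Otherwise, by (T4), the boundary of the exterior thickens by a basic slice
$B'$ in which the slope turns from $-5$ through $\infty$ to~$-6$. What remains
is the exterior of a trefoil $L'$ with $\tb=-6$ and torsion-free complement.
So $L'$ is one of the four knots in Proposition~\ref{prop:four}.

If $L'=\pm L_{-6}$, its exterior begins with a layer from slope $-6$ to
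slope~$-4$, coming from~$\nu K$. Together with $B'$ this gives a layer of
angle greater than~$\pi$, which is impossible.

Otherwise $\rot(L')=\pm1$. The relative Euler class of $B'$ gives
$\rot(L)-\rot(L')=\pm11$, see Section~\ref{subsection:compute-Euler}. Then
$|\rot(L)|\geq10$, whereas $|\rot(L)|\leq6$ by~(\ref{eqn:bound}).
\end{proof}

\begin{lem}
\label{lem:infty}
The exterior of $L$ is the union of a basic slice $B$ with slopes $-5$ and
$\infty$, and a contact manifold $X_\infty\cong X$ that is independent of~$L$
up to isotopy.
\end{lem}

\begin{proof}
Take standard neighbourhoods $N_1,N_2$ of Legendrian realisations of
$F_1,F_2$, with slopes $n_1,n_2\leq-2$. A fibre meets each of their dividing
curves $|2n_1+3|$ and $|3n_2+2|$ times, respectively. A ruling curve of slope
$-6$ on $\partial X$ has twisting~$-1$. So by (T4) we can thicken until
$n_1=-2$ and $n_2=-1$, when both intersection numbers equal~$1$.

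Join $\partial N_1$ to $\partial N_2$ by an annulus $A$ made up of fibres, and
make it convex with ruling curves as its boundary. The dividing set of $A$ has
two endpoints on each boundary circle. An arc with both ends on $\partial N_1$
would give a bypass thickening $N_1$ to slope~$-3/2$, and hence an untwisted
fibre. So by Lemma~\ref{lem:nofibre} the dividing set consists of two arcs
crossing~$A$.

Let $X_\infty$ be the union of $N_1$, $N_2$ and a thin neighbourhood of~$A$,
with rounded edges. By turning the $N_i$ along the fibres, we can prescribe
the signs of the regions on $\partial N_i$ and the number of times the two
arcs wind around~$A$. By (T3) and Giroux flexibility, the contact structure on
$X_\infty$ is therefore independent of~$L$.

The rest of the exterior is a layer $B$ that starts at slope~$-5$. It ends at
slope $\infty$ or $-11/2$, see Section~\ref{subsection:compute-edge}. By
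Lemma~\ref{lem:nofibre} and (T1), its slope never passes through~$-6$. This
excludes $-11/2$ and shows that the angle is less than~$\pi$. So $B$ is a
basic slice.
\end{proof}

By (T2) there are two possibilities for~$B$, and hence at most two for~$L$.

\subsection{Proof of Theorem~\ref{thm:main}}
For $n\leq-5$, the trefoils $\pm L_n$ in $(S^3,\xi_{3/2})$ are strongly
exceptional by Proposition~\ref{prop:strongly}. They are inequivalent, since
their rotation numbers are $\pm(n-1)$. By Sections \ref{subsection:leq-6}
and~\ref{subsection:-5} there are no others. This proves (a), and (c) for
$n=-6$.

For $n>-5$, apply Lemma~\ref{lem:infty} to~$L_{-5}$. By (T1), the basic slice
$B$ contains successive convex tori of slopes $-4,-3,\ldots,n$. By (T3), the
last of these bounds the standard neighbourhood of a trefoil $L_n$ in
$(S^3,\xi_{3/2})$ with $\tb(L_n)=n$. Its exterior lies in that of~$L_{-5}$, so
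$L_n$ is strongly exceptional.

By (T2) and (T3), the knot $L_{-5}$ is obtained from $L_n$ by $n+5$
stabilisations, all of which have the sign of~$B$. Hence
\[ \rot(L_n)=-6+\delta\,(n+5),\]
with $\delta=\pm1$ independent of~$n$. For $n=-4$,
inequality~(\ref{eqn:bound}) forces $\delta=1$. So $\rot(L_n)=n-1$, and $L_n$
is inequivalent to $-L_n$ for $n\neq1$. This proves (b) and~(c).\qed

\section{Some computations}
\label{section:computations}
\subsection{Legendrian orbits in the standard contact structure}
\label{subsection:compute-rot}
The complex line bundle $\xist$ is trivialised by $(-\bar w,\bar z)$. Along a
Legendrian orbit we have $|z|^2=3/5$ and $|w|^2=2/5$, so
\[ Z=(2\rmi z,-3\rmi w)=-5\rmi zw\cdot(-\bar w,\bar z).\]
The factor $zw$ has winding number $2-3=-1$ along the orbit. So the rotation
number is $-1$ for $\alst$, and $+1$ for~$-\alst$.

\subsection{The basic slice $B'$}
\label{subsection:compute-Euler}
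Across the slice $B'$ of Lemma~\ref{lem:nofibre}, the class
$v_0=\lambda-5\mu$ turns through $\mu$ into $v_1=-\lambda+6\mu$. Thus
$v_1-v_0=11\mu-2\lambda$. By (T2), the relative Euler class takes the value
$\pm11$ on an annulus joining ruling curves of slope $0$ on the two boundary
tori. This value is the difference between the rotation numbers of those
curves. As $\tb(L)$ and $\tb(L')$ are negative, the two curves are Legendrian
isotopic to $L$ and~$L'$, each in its own standard neighbourhood.

\subsection{The boundary of $X_\infty$}
\label{subsection:compute-edge}
The dividing curves on $\partial N_1$ and $\partial N_2$ in
Lemma~\ref{lem:infty} represent $\gamma_1=\lambda_1-2\mu_1$ and
$\gamma_2=\lambda_2-\mu_2$. Both have intersection number $-1$ with the fibre,
so they are coherently oriented. Their linking numbers with $L$ are those of
$F_1$ and~$F_2$, namely $-3$ and~$-2$.

A dividing curve $\gamma$ on $\partial X_\infty$ runs once along $\gamma_1$,
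once along $\gamma_2$, and across $A$ and back. By the edge-rounding rule
of~\cite{hond00a}, it is shifted by a quarter of a fibre at each of the four
edges, always in the same direction. So $\gamma$ is homologous to
$\gamma_1+\gamma_2\pm f$ in the complement of~$L$.

Write $\gamma=a\mu+b\lambda$. Taking linking numbers with $L$ gives
$a=-3-2\mp6$, that is, $a=1$ or $a=-11$. Since $\gamma$ meets the fibre once,
we have $a+6b=\pm1$. Hence $(a,b)=(1,0)$ or $(-11,2)$, and the slope is
$\infty$ or~$-11/2$.

\end{document}
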